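\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{question}[thm]{Question}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
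\newcommand{\cdh}{\mathrm{cdh}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Symbolic power containments that do not depend on the height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general answers to the containment problem for symbolic and ordinary powers grow linearly with the height of the ideal. We show that for ideals with mildly singular quotient, the dimension of the quotient can take the place of the height. Let $Q$ be an ideal in a smooth algebra $R$ over a perfect field, and let $d=\dim R/Q$. In prime characteristic, if $R/Q$ is $F$-pure, then $Q^{((d+1)n)}\subseteq Q^n$ for all $n$. In characteristic zero, if $R/Q$ is Du Bois, then $Q^{((d+1)n-d)}\subseteq Q^n$ for all $n$. This is Harbourne's containment with $d+1$ in place of the height, and it is optimal for every $d$ and $n$. We also answer a question of Grifo, Ma and Schwede on Jacobian ideals and containments in singular rings.
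\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a radical ideal in a Noetherian ring $R$. Its $m$-th symbolic power $Q^{(m)}$ is the ideal of functions that vanish to order at least $m$ at the generic points of $V(Q)$, and the containment problem is to decide when $Q^{(m)}\subseteq Q^n$. Write $h$ for the largest height of a minimal prime of $Q$. When $R$ is regular, the basic result is
\begin{equation}\label{eq.ELS}
Q^{(hn)}\subseteq Q^n\quad\text{for all } n\geq 1,
\end{equation}
due to Ein--Lazarsfeld--Smith \cite{ELS}, Hochster--Huneke \cite{HH}, Ma--Schwede \cite{MS} and Murayama \cite{Mur}. The coefficient $h$ cannot be lowered in general, even for finite sets of points in projective space \cite{BH}.

Much of the later work concerns Harbourne's refinement $Q^{(hn-h+1)}\subseteq Q^n$. It can fail \cite{DST}, although Bisui, H\`a and Mahato \cite{BHM} recently proved that it holds for each $Q$ once $n$ is large. Grifo and Huneke \cite{GH} discovered that the singularities of $R/Q$ matter. They proved Harbourne's containment for all $n$ when $R/Q$ is $F$-pure, and replaced $h\geq 2$ by $h-1$ when $R/Q$ is strongly $F$-regular. Grifo, Ma and Schwede \cite{GMS} extended both results to ideals of finite projective dimension in Gorenstein rings.

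This leaves open how far good singularities really go. The hypotheses of \cite{GH,GMS} concern the ring $R/Q$ alone, but their conclusions depend on the height, which is a feature of the presentation. For instance, a normal toric ring of dimension three can need arbitrarily many generators, so these results give no common bound for the defining ideals of such rings. Our main theorem removes the height altogether.

\begin{theoremx}[Corollary \ref{cor.main}]\label{thmA}
Let $R$ be a smooth algebra over a perfect field $k$, let $Q\subsetneq R$ be an ideal, and set $d=\dim R/Q$.
\begin{enumerate}
\item If $k$ has characteristic $p>0$ and $R/Q$ is $F$-pure, then
\[Q^{((d+1)n)}\subseteq Q^n\quad\text{for all } n\geq 1.\]
If moreover $p\geq (d+1)n$, then $Q^{((d+1)n-d)}\subseteq Q^n$.
\item If $k$ has characteristic zero and $R/Q$ is Du Bois, then
\[Q^{((d+1)n-d)}\subseteq Q^n\quad\text{for all } n\geq 1.\]
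\end{enumerate}
\end{theoremx}

Thus \eqref{eq.ELS} and Harbourne's containment both have counterparts with $d+1$ in place of $h$. The slope $d+1$ is optimal in every characteristic, and the exponent $(d+1)n-d$ is optimal for every $d$ and $n$ (Example \ref{ex.sharp}). So part (2) solves the containment problem for the class of ideals with Du Bois quotient of dimension $d$, a class that includes all rational and all log canonical singularities. Together with \eqref{eq.ELS}, the theorem also determines the best uniform slope for given $h$ and $d$ up to a factor of two (Corollary \ref{cor.min}). With no assumption on $R/Q$ there is no bound in terms of $d$, even for $d=1$.

Bounds that avoid the height were known in two special settings. For homogeneous ideals of smooth projective schemes, there are bounds in terms of generating degrees or regularity \cite{BH,GHV,EHL}. For squarefree monomial ideals, there are bounds in terms of the largest degree of a generator, which is at most $d+1$ \cite{DFMS,HT}. Theorem \ref{thmA} needs no grading and allows arbitrary singular loci.

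The proofs of \eqref{eq.ELS} and of the results in \cite{GH,GMS} rest on counting generators at the generic points of $V(Q)$. We use a different mechanism, which locates the obstruction to $f\in Q^n$ on the self-products of $V(Q)$. These have dimension at most $dn$, whatever the height is. The following statement is the core of the paper.

\begin{theoremx}[Theorem \ref{thm.diagonal}]\label{thmB}
Let $R$ be a polynomial ring over a perfect field, and let $Q_1,\dots,Q_n\subsetneq R$ be ideals with $F$-pure (in characteristic zero, Du Bois) quotients. Set $M=\sum_i(\dim R/Q_i+1)$. Let $I\subseteq R^{\otimes n}$ be the ideal of the diagonal, and let $\q_i\subseteq R^{\otimes n}$ be the extension of $Q_i$ along the $i$-th factor. Then
\[\bigcap_{i=1}^n(\q_i+I^M)\subseteq \q_1\cdots\q_n+I.\]
\end{theoremx}

Restricting to the diagonal is a familiar idea from the subadditivity theorem \cite{DEL}, and Carvajal-Rojas and Smolkin \cite{CS} used it for symbolic powers in singular rings. Theorem \ref{thmB} is a statement of Brian\c{c}on--Skoda type. Its proof uses the exactness of twisted Koszul complexes on a blowup, an idea that goes back to Lipman--Teissier \cite{LT} and that Ma, McDonald, R.G. and Schwede \cite{MMRS} applied to $F$-pure and Du Bois rings. We run this argument on all the partial products $\prod_{i\in S}V(Q_i)$ at once, keeping track of the order of vanishing along the diagonal. We then pass to symbolic powers with a polarization argument, related to the one for homogeneous forms in \cite{SS}.

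In prime characteristic the method applies to every radical ideal, at the cost of a correction factor. This factor is an ideal $\s(Q)$ that contains the preimage of the test ideal of $R/Q$ (Definition \ref{def.s}).

\begin{theoremx}[Corollary \ref{cor.general}]
Let $R$ be a smooth algebra over a perfect field of prime characteristic, and let $Q\subsetneq R$ be a radical ideal with $d=\dim R/Q$. Then $\s(Q)^nQ^{((d+1)n)}\subseteq Q^n$ for all $n\geq1$.
\end{theoremx}

When the ambient ring is singular, the natural correction factor is its Jacobian ideal $J$. For $R/Q$ strongly $F$-regular, it is shown in \cite{GMS} that $J^{2n-2}Q^{((h-1)(n-1)+1)}\subseteq Q^n$, and \cite[Question 6.2]{GMS} asks whether $J^n$ is enough. We show that it is, and we find the best exponent.

\begin{theoremx}[Theorem \ref{thm.jacobian}]
Let $R$ be a geometrically reduced equidimensional algebra of finite type over an $F$-finite field, with Jacobian ideal $J$. Suppose that $R/Q$ is strongly $F$-regular, and that $Q$ is generated by $h\geq 2$ elements locally at each of its minimal primes. Then $J^{n-1}Q^{((h-1)(n-1)+1)}\subseteq Q^n$ for all $n\geq1$.
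\end{theoremx}

Section 2 collects preliminaries. We prove Theorem \ref{thmB} in Section 3 and apply it to symbolic powers in Section 4. Section 5 treats singular ambient rings and is independent of the others. Section 6 contains examples and the questions that we leave open. Except in Section 5, $k$ is a perfect field and unadorned tensor products are over $k$. In characteristic $p$, the letter $q$ denotes a power of $p$.

\section{Preliminaries}

For a radical ideal $Q$, we have $f\in Q^{(m)}$ if and only if $wf\in Q^m$ for some nonzerodivisor $w$ on $R/Q$. We begin with the easy half of the Zariski--Nagata theorem.

\begin{lemma}\label{lem.taylor}
Let $Q$ be a radical ideal in $R=k[x_1,\dots,x_N]$, let $f\in Q^{(m)}$, and write $f(x+u)=\sum_\alpha f_\alpha(x)u^\alpha$. Then $f_\alpha\in Q$ whenever $|\alpha|<m$.
\end{lemma}

\begin{proof}
The map $\theta\colon R\to (R/Q)[u_1,\dots,u_N]$ given by $x\mapsto x+u$ sends $Q$ into $(u)$. If $wf\in Q^m$, then $\theta(w)\theta(f)\in(u)^m$. When $w$ is a nonzerodivisor on $R/Q$, the constant term of $\theta(w)$ is a nonzerodivisor, and so $\theta(f)\in(u)^m$.
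\end{proof}

Since our bounds do not involve the height, we are free to enlarge the ambient space. The next lemma reduces them to polynomial rings.

\begin{lemma}\label{lem.lift}
Let $R=R'/\mathfrak a$ be a smooth $k$-algebra, where $R'$ is a polynomial ring. Let $Q_1,\dots,Q_n\subseteq R$ be radical ideals with preimages $Q_i'\subseteq R'$. Then every $f\in\bigcap_iQ_i^{(m_i)}$ is the image of an element of $\bigcap_i (Q_i')^{(m_i)}$.
\end{lemma}

\begin{proof}
Let $m=\max_i m_i$. By smoothness, $R'/\mathfrak a^m\to R$ has a $k$-algebra section $\sigma$, and $\sigma(Q_i)\subseteq Q_i'/\mathfrak a^m$. Let $f'\in R'$ lift $\sigma(f)$. Fix $i$, choose a nonzerodivisor $w$ on $R/Q_i$ with $wf\in Q_i^{m_i}$, and let $w'\in R'$ lift $\sigma(w)$. Then $w'$ is a nonzerodivisor on $R'/Q'_i=R/Q_i$, and $w'f'\in (Q_i')^{m_i}+\mathfrak a^m=(Q_i')^{m_i}$.
\end{proof}

\begin{definition}\label{def.s}
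Let $R$ be a finitely generated $k$-algebra of characteristic $p>0$, let $Q$ be a radical ideal, and set $A=R/Q$. We write $\s(Q)$ for the ideal of those $c\in R$ such that for every $q$ there is an $A$-linear map $\phi\colon A^{1/q}\to A$ with $\phi(1)=c \bmod Q$. The ring $A$ is \emph{$F$-pure} if $\s(Q)=R$.
\end{definition}

For each $q$, the image of the evaluation map $\Hom_A(A^{1/q},A)\to A$ is a uniformly $F$-compatible ideal that lies in no minimal prime. The big test ideal of $A$ is the smallest such ideal (see \cite[Section 3]{DT}), so it is contained in $\s(Q)/Q$.

In characteristic zero, a reduced $k$-scheme $Y$ of finite type is \emph{Du Bois} if $\cO_Y\to\underline{\Omega}^0_Y$ is a quasi-isomorphism. Rational and log canonical singularities are Du Bois \cite{Kov,KK}, and so are products of Du Bois schemes \cite{Doh}. We use the cdh topology on $k$-schemes of finite type. Its covers include Zariski covers and, for each closed subscheme $T_0\subseteq T$, the pair $\{T_0\to T,\ \operatorname{Bl}_{T_0}T\to T\}$. We need two facts about it.

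\begin{thm}\label{thm.cdh}
Let $Y$ be a scheme of finite type over a field $k$ of characteristic zero.
\begin{enumerate}
\item For every abelian cdh sheaf $\mathcal G$, we have $H^i_{\cdh}(Y,\mathcal G)=0$ for $i>\dim Y$.
\item If $Y$ is affine and Du Bois, then $\cO(Y)\to \mathbf R\Gamma_{\cdh}(Y,\cO)$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 12.5]{SV}. Part (2) holds because $\mathbf R\Gamma_{\cdh}(Y,\cO)\simeq\mathbf R\Gamma(Y,\underline\Omega^0_Y)$. Indeed, the left side satisfies descent for abstract blowups and agrees with Zariski cohomology on smooth schemes \cite{CHW}; see also \cite{HJ}. Since cdh cohomology commutes with direct sums, (2) remains true for $\cO\otimes W$, where $W$ is any $k$-vector space.

We next fix our notation for Koszul complexes.

\begin{definition}
Let $V$ be a finite dimensional $k$-vector space with a linear map to a $k$-algebra $B$. We write $K(V;B)$ for the Koszul complex, with $\bigwedge^jV\otimes B$ in homological degree $j$. Suppose that $\cF^\bullet B$ is a descending chain of ideals with $\cF^jB=B$ for $j\leq0$ and $V\cdot\cF^jB\subseteq\cF^{j+1}B$ for all $j$. Then $\cF^MK(V;B)$ denotes the subcomplex with $\bigwedge^jV\otimes\cF^{M-j}B$ in degree $j$.
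\end{definition}

\begin{lemma}\label{lem.variables}
In this situation, let $\tau=\tau_1,\dots,\tau_r$ be variables and set $V'=V\oplus k\tau_1\oplus\dots\oplus k\tau_r$. Filter $B[\tau]$ by $\cF^jB[\tau]=\bigoplus_\beta(\cF^{j-|\beta|}B)\tau^\beta$. Then $\cF^MK(V;B)\to\cF^MK(V';B[\tau])$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The Koszul complex of $\tau$ over $k[\tau]$ is the direct sum of its graded strands $E_b$, where $E_0=k$ and $E_b$ is exact for $b>0$. Now use that
\[\cF^MK(V';B[\tau])=\bigoplus_{b\geq0}\cF^{M-b}K(V;B)\otimes E_b.\qedhere\]
\end{proof}

Finally, by a \emph{cube} we mean a family $L=(L_S)$ of complexes of $k$-vector spaces, indexed by the nonempty subsets $S\subseteq\{1,\dots,n\}$, with compatible chain maps $L_S\to L_{S'}$ for $S\subseteq S'$. We write $\Tot(L)$ for the total complex of
\[\bigoplus_{|S|=1}L_S\longrightarrow\bigoplus_{|S|=2}L_S\longrightarrow\cdots\longrightarrow L_{\{1,\dots,n\}},\]
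with the usual \v{C}ech signs, indexed so that $\Tot(L)_j=\bigoplus_S(L_S)_{j+|S|-1}$. Filtering by $|S|$ gives the following.

\begin{lemma}\label{lem.cube}
A map of cubes that is a quasi-isomorphism for every $S$ induces a quasi-isomorphism on $\Tot$. If $H_{|S|-1}(L_S)=0$ for every $S$, then $H_0(\Tot(L))=0$.
\end{lemma}

\section{Containments modulo the diagonal}

Throughout this section, $R=k[x_1,\dots,x_N]$, and $Q_1,\dots,Q_n\subsetneq R$ are radical ideals. We set
\[A_i=R/Q_i,\qquad d_i=\dim A_i,\qquad M=\sum_{i=1}^n(d_i+1).\]
Let $P=R^{\otimes n}$. For $g\in R$, let $g^{[i]}\in P$ be the copy of $g$ in the $i$-th factor, and let $\q_i$ be the ideal generated by the $g^{[i]}$ with $g\in Q_i$. Let $V\subseteq P$ be the $k$-span of the differences $x_l^{[i]}-x_l^{[j]}$. Then $I=VP$ is the kernel of the multiplication map $\mu\colon P\to R$, and $\mu(\q_1\cdots\q_n)=Q_1\cdots Q_n$.

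\begin{thm}\label{thm.diagonal}
Let $F\in\bigcap_{i=1}^n(\q_i+I^M)$.
\begin{enumerate}
\item If $k$ has characteristic $p>0$ and $c_i\in\s(Q_i)$, then $c_1^{[1]}\cdots c_n^{[n]}F\in\q_1\cdots\q_n+I$.
\item If $k$ has characteristic zero and every $A_i$ is Du Bois, then $F\in\q_1\cdots\q_n+I$.
\end{enumerate}
\end{thm}

We first translate the conclusion into homological terms. For a nonempty subset $S\subseteq\{1,\dots,n\}$, set
\[A_S=\bigotimes_{i\in S}A_i\qquad\text{and}\qquad B_S=A_S\otimes\bigotimes_{j\notin S}R=P\Big/\sum_{i\in S}\q_i.\]
Let $V_S\subseteq V$ be the span of the $x_l^{[i]}-x_l^{[j]}$ with $i,j\in S$, and let $I_S=V_SA_S$. Pick $i_0\in S$, and let $\tau$ be the list of differences $x_l^{[j]}-x_l^{[i_0]}$ with $j\notin S$. Then $B_S=A_S[\tau]$, and $\tau$ is a basis of a complement of $V_S$ in $V$. The choice of $M$ will enter only through the inequality
\begin{equation}\label{eq.M}
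M\geq|S|+\dim A_S.
\end{equation}

The complexes $K(V;B_S)$ form a cube $K(V;B_\bullet)$. Each $G\in P$ defines a $0$-cycle $[G]$ in its total complex, whose component at each singleton $\{i\}$ is the image of $G$ in $B_{\{i\}}$, and whose other components are zero. We use the same notation for the other cubes of Koszul complexes below.

\begin{lemma}\label{lem.translate}
If $[G]$ is a boundary in $\Tot K(V;B_\bullet)$, then $G\in\q_1\cdots\q_n+I$.
\end{lemma}

\begin{proof}
The two-term complex $R\to A_i$ is a right resolution of $Q_i$. Hence the tensor product of these complexes over $k$ is a right resolution of $Q_1\otimes\dots\otimes Q_n=\q_1\cdots\q_n$. In other words,
\[0\longrightarrow P/\q_1\cdots\q_n\longrightarrow\bigoplus_{|S|=1}B_S\longrightarrow\bigoplus_{|S|=2}B_S\longrightarrow\cdots\]
is exact. So $K(V;P/\q_1\cdots\q_n)\to\Tot K(V;B_\bullet)$ is a quasi-isomorphism. The zeroth homology of the source is $P/(\q_1\cdots\q_n+I)$, and the class of $G$ maps to the class of $[G]$.
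\end{proof}

In both characteristics, the plan is to enlarge each $A_S$ so that the $M$-th filtered piece of its Koszul complex has no homology in degree $|S|-1$. The hypothesis on the singularities then lets us return to $A_S$.

\subsection{Prime characteristic}

Here we enlarge $A_S$ by taking $q$-th roots, and the vanishing comes from the following lemma.

\begin{lemma}\label{lem.rees}
Let $B$ be a Noetherian ring of finite dimension $\delta$, let $\mathfrak b=(t_1,\dots,t_r)$ be an ideal, and let $\cR=B[\mathfrak bT]$ be its Rees algebra. If $j\geq 0$ and $M\geq j+\delta+1$, then for all $q\gg0$ the graded Koszul homology satisfies
\[H_j\big((t_1T)^q,\dots,(t_rT)^q;\cR\big)_{Mq}=0.\]
\end{lemma}

\begin{proof}
There is an $r_0$ such that all the modules $H^i_{\cR_+}(\cR)$ vanish in degrees greater than $r_0$. Let $q>r_0$, and let $K$ be the Koszul complex in the statement. We check the vanishing after localizing at a prime $\mathfrak p$ of $B$.

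Suppose that $\mathfrak b\nsubseteq\mathfrak p$. In homological degrees at most $M$, the strand of $K_{\mathfrak p}$ of degree $Mq$ is the Koszul complex of $t_1^q,\dots,t_r^q$ over $B_{\mathfrak p}$, which is exact. Since $j+1\leq M$, we are done in this case.

Suppose that $\mathfrak b\subseteq\mathfrak p$. The analytic spread of $\mathfrak bB_{\mathfrak p}$ is at most $\delta$, so $H^i_{\cR_+}(\cR)_{\mathfrak p}=0$ for $i>\delta$. The homology of $K$ is $\cR_+$-torsion, so $\mathbf R\Gamma_{\cR_+}K\simeq K$. Thus $H_j(K)_{\mathfrak p}$ has a finite filtration by subquotients of the modules $H^i_{\cR_+}(K_{j+i})_{\mathfrak p}$ with $0\leq i\leq\delta$. In degree $Mq$, the $i$-th of these is a direct sum of copies of the part of $H^i_{\cR_+}(\cR)_{\mathfrak p}$ of degree $(M-j-i)q$. This part is zero, since $(M-j-i)q\geq q>r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.diagonal} (1)]
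Since $k$ is perfect, $A_S$ is reduced and $\bigotimes_{i\in S}A_i^{1/q}=A_S^{1/q}$. Set
\[B_S'=A_S^{1/q}\otimes\bigotimes_{j\notin S}R=A_S^{1/q}[\tau].\]
We take roots only in the factors indexed by $S$. Define filtrations by
\[\cF^jA_S^{1/q}=(I_S^{jq})^{1/q}\quad (j\geq0)\qquad\text{and}\qquad\cF^jB'_S=\sum_{b\geq0}I^b\,(\cF^{j-b}A_S^{1/q})\,B_S'.\]
We have $V_S\cdot\cF^jA_S^{1/q}\subseteq\cF^{j+1}A_S^{1/q}$ and $IB_S'=(V_S,\tau)B'_S$. Therefore the filtration on $B_S'$ is the one in Lemma \ref{lem.variables}. The natural maps $B'_S\to B'_{S'}$ preserve the filtrations, so the complexes $L_S=\cF^MK(V;B_S')$ form a cube $L$.

By Lemma \ref{lem.variables}, $L_S$ has the same homology as $\cF^MK(V_S;A_S^{1/q})$. Let $t_1,\dots,t_r$ be a basis of $V_S$. In homological degrees at most $M$, taking $q$-th powers identifies $\cF^MK(V_S;A_S^{1/q})$ with the strand of degree $Mq$ of the Koszul complex of $(t_1T)^q,\dots,(t_rT)^q$ over $A_S[I_ST]$. By \eqref{eq.M} and Lemma \ref{lem.rees}, we can choose $q$ so that $H_{|S|-1}(L_S)=0$ for every $S$. Then $H_0(\Tot(L))=0$ by Lemma \ref{lem.cube}.

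Since $F\in\q_i+I^M$, the image of $F$ in $B'_{\{i\}}$ lies in $\cF^MB'_{\{i\}}$. So $[F]$ is a cycle of $\Tot(L)$. It is therefore a boundary there, and hence in $\Tot K(V;B'_\bullet)$.

Choose $A_i$-linear maps $\phi_i\colon A_i^{1/q}\to A_i$ with $\phi_i(1)=c_i$. Let $B_S'\to B_S$ be the tensor product of the maps $\phi_i$ for $i\in S$ and of multiplication by $c_j$ on the factors $j\notin S$. These maps are $P$-linear. They are compatible with enlarging $S$, because $\phi_j(g)=c_jg$ for $g\in A_j$. So they induce a chain map $\Tot K(V;B'_\bullet)\to\Tot K(V;B_\bullet)$, which sends $[F]$ to $[c_1^{[1]}\cdots c_n^{[n]}F]$. The latter is thus a boundary, and Lemma \ref{lem.translate} finishes the proof.
\end{proof}

\subsection{Characteristic zero}

Here blowups replace $q$-th roots, and the vanishing comes from the following local computation.

\begin{lemma}\label{lem.principal}
Let $t_1,\dots,t_r$ be the images in a $k$-algebra $D$ of a basis of a vector space $W$, and filter $D$ by the powers of $\mathfrak b=(t_1,\dots,t_r)$. Suppose that either $\mathfrak b=0$, or $\mathfrak b$ is generated by one of the $t_l$ and this element is a nonzerodivisor. Then $H_j(\cF^MK(W;D))=0$ for $j<M$.
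\end{lemma}

\begin{proof}
If $\mathfrak b=0$, the complex is zero in degrees less than $M$. Otherwise, after a change of basis of $W\otimes D$, we may assume that $(t_1,\dots,t_r)=(t,0,\dots,0)$. Then $\cF^MK(W;D)$ is a direct sum of two-term complexes
\[\cF^{M-j-1}D\xrightarrow{\ t\ }\cF^{M-j}D\]
in degrees $j+1$ and $j$. Each of these maps is injective, and it is surjective if $j<M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.diagonal} (2)]
Let $Z_S=\Spec A_S$, which is Du Bois. For an affine $Z_S$-scheme $T=\Spec D$ of finite type, filter $D\otimes_{A_S}B_S=D[\tau]$ by the powers of $I$, and set
\[\cK_S(T)=K(V;D[\tau])\qquad\text{and}\qquad\cF^M\cK_S(T)=\cF^MK(V;D[\tau]).\]
These are bounded complexes of presheaves. If $S\subseteq S'$ and $T$ is a scheme over $Z_{S'}$, there is a natural $P$-algebra map $D\otimes_{A_S}B_S\to D\otimes_{A_{S'}}B_{S'}$. It induces a map $\cK_S(T)\to\cK_{S'}(T)$ that preserves $\cF^M$. Sheafify in the cdh topology, take Godement resolutions so that everything is strictly functorial, and take global sections. We obtain cubes
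\[L_S=\mathbf R\Gamma_{\cdh}(Z_S,\cF^M\cK_S)\qquad\text{and}\qquad L_S'=\mathbf R\Gamma_{\cdh}(Z_S,\cK_S),\]
and a commutative square of cubes
\[\begin{array}{ccc}
\cF^MK(V;B_\bullet)&\longrightarrow&K(V;B_\bullet)\\
\big\downarrow&&\big\downarrow\\
L&\longrightarrow&L',
\end{array}\]
where $B_S$ is filtered by the powers of $I$. Each term of $\cK_S$ is the tensor product of $\cO$ with a vector space. So the right vertical map is a quasi-isomorphism for every $S$, by Theorem \ref{thm.cdh} (2).

We claim that $H_{|S|-1}(L_S)=0$. Every affine $T$ over $Z_S$ is covered, in the cdh topology, by $V(I_S\cO_T)$ and the standard affine charts of the blowup of $I_S\cO_T$. On each member of this cover, Lemmas \ref{lem.variables} and \ref{lem.principal} show that $\cF^M\cK_S$ has no homology in degrees less than $M$. Hence the cdh homology sheaves $\mathcal H_j$ of $\cF^M\cK_S$ vanish for $j<M$. The group $H_{|S|-1}(L_S)$ is filtered by subquotients of the groups
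\[H^i_{\cdh}(Z_S,\mathcal H_{|S|-1+i}),\qquad i\geq0.\]
These vanish for $i>\dim A_S$ by Theorem \ref{thm.cdh} (1). They vanish for $i\leq\dim A_S$ because then $|S|-1+i<M$ by \eqref{eq.M}. This proves the claim.

By Lemma \ref{lem.cube}, $H_0(\Tot(L))=0$. Since $F\in\q_i+I^M$ for all $i$, the cycle $[F]$ lies in $\Tot\cF^MK(V;B_\bullet)$. By the square above, it becomes a boundary in $\Tot(L')$. Thus it is a boundary in $\Tot K(V;B_\bullet)$, and Lemma \ref{lem.translate} applies.
\end{proof}

\section{Applications to symbolic powers}

To apply Theorem \ref{thm.diagonal} to $f\in R$, we must choose an extension $F$ of $f$ from the diagonal. The choice $F=f^{[1]}$ already gives the slope $d+1$. For the optimal constant term, we instead average $f$ over the affine span of the $n$ points. For $a=(a_1,\dots,a_n)\in\mathbb N^n$, write $|a|=\sum_ia_i$ and $\binom{|a|}{a}=|a|!/(a_1!\cdots a_n!)$.

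\begin{lemma}\label{lem.polarization}
Keep the notation of Section 3. Let $a\in\mathbb N^n$ be such that $\binom{|a|}{a}\neq0$ in $k$, and let $f\in\bigcap_iQ_i^{(|a|-a_i+1)}$. Then there is $F\in\bigcap_i(\q_i+I^{|a|+1})$ with $\mu(F)=f$.
\end{lemma}

\begin{proof}
Let $\Sigma=k[s_1,\dots,s_n]/(s_1+\dots+s_n-1)$. The monomials of degree $|a|$ are linearly independent in $\Sigma$. So there is a $k$-linear map $\Lambda\colon\Sigma\to k$ that sends $s^a$ to $\binom{|a|}{a}^{-1}$ and kills all the other monomials of degree $|a|$. For $|b|\leq|a|$, we have $s^b=s^b(s_1+\dots+s_n)^{|a|-|b|}$ in $\Sigma$. Taking $b=0$ shows that $\Lambda(1)=1$. If $b_i=0$, then $s_i$ occurs on the right side with exponent at most $|a|-|b|$. Hence
\begin{equation}\label{eq.Lambda}
\Lambda(s^b)=0\quad\text{if } b_i=0 \text{ and } |a|-a_i<|b|\leq|a|.
\end{equation}
Extend $\Lambda$ to a $P$-linear map $P\otimes\Sigma\to P$, and set
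\[F=\Lambda\Big(f\big(s_1x^{[1]}+\dots+s_nx^{[n]}\big)\Big).\]
Since $\sum_j s_j=1$ and $\Lambda(1)=1$, we have $\mu(F)=f$.

Now fix $i$, and write $\sum_js_jx^{[j]}=x^{[i]}+u$, where $u=\sum_{j\neq i}s_j(x^{[j]}-x^{[i]})$. In the notation of Lemma \ref{lem.taylor},
\[F=\sum_\alpha f_\alpha^{[i]}\,\Lambda(u^\alpha).\]
Here $u^\alpha$ is a linear combination of monomials $s^b$ with $b_i=0$ and $|b|=|\alpha|$, with coefficients in $I^{|\alpha|}$. The terms with $|\alpha|\leq|a|-a_i$ lie in $\q_i$ by Lemma \ref{lem.taylor}. The terms with $|a|-a_i<|\alpha|\leq|a|$ vanish by \eqref{eq.Lambda}. The remaining terms lie in $I^{|a|+1}$.
\end{proof}

We can now prove the main result in its general form, which allows the $n$ ideals to be different.

\begin{thm}\label{thm.main}
Let $R$ be a smooth algebra over a perfect field $k$, and let $Q_1,\dots,Q_n\subsetneq R$ be radical ideals. Let $a\in\mathbb N^n$ satisfy
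\[|a|+1\geq\sum_{i=1}^n(\dim R/Q_i+1)\qquad\text{and}\qquad\binom{|a|}{a}\neq0\text{ in }k,\]
and set $\mathfrak b=\bigcap_{i=1}^nQ_i^{(|a|-a_i+1)}$.
\begin{enumerate}
\item If $k$ has characteristic $p>0$, then $\s(Q_1)\cdots\s(Q_n)\,\mathfrak b\subseteq Q_1\cdots Q_n$.
\item If $k$ has characteristic zero and every $R/Q_i$ is Du Bois, then $\mathfrak b\subseteq Q_1\cdots Q_n$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses and the ideals $\s(Q_i)/Q_i$ depend only on the rings $R/Q_i$. So by Lemma \ref{lem.lift}, we may assume that $R$ is a polynomial ring. Given $f\in\mathfrak b$, Lemma \ref{lem.polarization} provides $F\in\bigcap_i(\q_i+I^M)$ with $\mu(F)=f$. Apply Theorem \ref{thm.diagonal} to $F$, and then apply $\mu$.
\end{proof}

\begin{corollary}\label{cor.general}
Let $R$ be a smooth algebra over a perfect field of prime characteristic, and let $Q\subsetneq R$ be a radical ideal with $d=\dim R/Q$. Then $\s(Q)^nQ^{((d+1)n)}\subseteq Q^n$ for all $n\geq1$.
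\end{corollary}

\begin{proof}
In Theorem \ref{thm.main}, take $Q_1=\dots=Q_n=Q$ and $a=((d+1)n-1,0,\dots,0)$. Then $\binom{|a|}{a}=1$ and $Q^{((d+1)n)}\subseteq\mathfrak b$.
\end{proof}

\begin{corollary}\label{cor.main}
Let $R$ be a smooth algebra over a perfect field $k$, let $Q\subsetneq R$ be an ideal with $d=\dim R/Q$, and let $n\geq1$.
\begin{enumerate}
\item If $k$ has characteristic $p>0$ and $R/Q$ is $F$-pure, then $Q^{((d+1)n)}\subseteq Q^n$. If moreover $p\geq(d+1)n$, then $Q^{((d+1)n-d)}\subseteq Q^n$.
\item If $k$ has characteristic zero and $R/Q$ is Du Bois, then $Q^{((d+1)n-d)}\subseteq Q^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is Corollary \ref{cor.general} with $\s(Q)=R$. For the others, take all $Q_i=Q$ and $a=(d,d+1,\dots,d+1)$ in Theorem \ref{thm.main}. Then $|a|=(d+1)n-1$ and $\mathfrak b=Q^{((d+1)n-d)}$. The coefficient $\binom{|a|}{a}$ is nonzero in $k$ if the characteristic is zero or greater than $|a|$.
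\end{proof}

Combining this with \eqref{eq.ELS} gives a bound that is symmetric in $h$ and $d+1$.

\begin{corollary}\label{cor.min}
Let $R$ be a smooth domain of dimension $N$ over a perfect field. Let $Q$ be an ideal of height $h\geq1$ such that $R/Q$ is equidimensional of dimension $d$, and is $F$-pure or Du Bois according to the characteristic. Then
\[Q^{(cn)}\subseteq Q^n\ \text{ for all } n\geq1,\qquad\text{where }\ c=\min\{h,d+1\}\leq\frac{N+1}{2}.\]
\end{corollary}

By Example \ref{ex.sharp} below, no slope smaller than $c/2$ works for all such ideals with the given $h$ and $d$.

\section{Singular ambient rings}

In this section, $k$ is an $F$-finite field of characteristic $p>0$, and $R$ is a geometrically reduced equidimensional $k$-algebra of finite type with Jacobian ideal $J$. The argument in \cite{GMS} uses $J$ twice for each factor of $Q$: once to lift a Frobenius splitting from $R/Q$ to $R$, and once to remove embedded components. We construct a single map that does both.

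We use the following consequence of the Lipman--Sathaye theorem \cite{LS}; see \cite[Theorem 3.4]{HH} and its proof. After replacing $k$ by $k(t)$, the ideal $J$ is generated by elements $c$ of the following kind. There is a polynomial subring $T\subseteq R$, over which $R$ is module-finite and generically \'etale, and a presentation $R=T[z_1,\dots,z_r]/\mathfrak a$, such that $c=\det(\partial g_i/\partial z_j)$ for some $g_1,\dots,g_r\in\mathfrak a$. Moreover, for every $q$,
\begin{equation}\label{eq.LS}
cR^{1/q}\subseteq R_q,\qquad\text{where } R_q=R[T^{1/q}]\cong R\otimes_TT^{1/q}.
\end{equation}

We also recall why such a $c$ lies in the Noether different of $R$ over $T$. Write $g_i(z)-g_i(z')=\sum_jb_{ij}(z_j-z_j')$, and let $\eta\in R\otimes_TR$ be the image of $\det(b_{ij})$. By Cramer's rule, $\eta$ is killed by $y\otimes1-1\otimes y$ for every $y\in R$, and the multiplication map sends $\eta$ to $c$.

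\begin{thm}\label{thm.jacobian}
Let $Q\subseteq R$ be an ideal such that $R/Q$ is strongly $F$-regular. Let $h\geq2$ be such that $QR_{\mathfrak p}$ is generated by $h$ elements for each minimal prime $\mathfrak p$ of $Q$. Then for all $n\geq1$,
\[JQ^{(n+h-1)}\subseteq QQ^{(n)}\qquad\text{and}\qquad J^{n-1}Q^{((h-1)(n-1)+1)}\subseteq Q^n.\]
\end{thm}

\begin{proof}
The second containment follows from the first by induction on $n$. For the first, we may replace $k$ by $k(t)$ by faithful flatness. Since $R/Q$ is normal, the minimal primes of $Q$ are pairwise comaximal, so we may assume that $Q$ is prime. Let $f\in Q^{(n+h-1)}$, and let $c$, $T$ and $\eta$ be as above. We must show that $cf\in QQ^{(n)}$. This is clear if $c\in Q$, so assume that $c\notin Q$. Then \eqref{eq.LS} shows that $R_q$ and $R^{1/q}$ agree after localizing at $Q$.

Choose $g\notin Q$ with $gf\in Q^{n+h-1}$. By strong $F$-regularity, there are $q$ and an $R$-linear map $\psi\colon R^{1/q}\to R/Q$ with $\psi(Q^{1/q})=0$ and $\psi((cg)^{1/q})=1$.

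Let $\Phi\colon R_q\to R$ be the base change of a generator of the $T^{1/q}$-module $\Hom_T(T^{1/q},T)$. Every $R$-linear map $R_q\to R/Q$ has the form $\Phi(\rho\,\cdot\,)\bmod Q$ for a unique $\rho\in R_q/QR_q$. Restricting maps from $R^{1/q}$ to $R_q$ therefore gives an $R_q$-linear map
\[\Theta\colon\Hom_R(R^{1/q},R/Q)\longrightarrow R_q/QR_q\longrightarrow R^{1/q}/QR^{1/q}.\]
Its source and target are $R^{1/q}$-modules, but $\Theta$ need not be $R^{1/q}$-linear. To correct this, write $\eta=\sum_l y_l\otimes y_l'$ and set
\[\Theta'(\chi)=\sum_l y_l^{1/q}\,\Theta\big((y_l')^{1/q}\chi\big).\]
This is well defined because $\Theta$ is $T^{1/q}$-linear. It is $R^{1/q}$-linear because $(y\otimes1)\eta=(1\otimes y)\eta$ for all $y\in R$. After localizing at $Q$, the map $\Theta$ is itself $R^{1/q}$-linear, and so there $\Theta'=c^{1/q}\Theta$.

Let $\rho\in R^{1/q}$ lift $\Theta'(\psi)$. Since $Q^{1/q}$ kills $\psi$, we have
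\begin{equation}\label{eq.rho}
\rho\,Q^{1/q}\subseteq QR^{1/q}.
\end{equation}
By \eqref{eq.LS}, the element $w=\Phi(c\rho g^{1/q})\in R$ is defined. Computing after localizing at $Q$, we find that $w\equiv c\,\psi((cg)^{1/q})=c$ modulo $Q$. Thus $(c-w)f\in QQ^{(n)}$, and it remains to prove that $wf\in QQ^{(n)}$.

Consider the ideal $\Gamma=(Q^{n+h-2}f^{q-1})^{1/q}$ of $R^{1/q}$. We have $g^{1/q}f=(gf\cdot f^{q-1})^{1/q}\in Q^{1/q}\Gamma$. So \eqref{eq.rho} gives
\[wf=\Phi(c\rho g^{1/q}f)\in Q\,\Phi(c\Gamma).\]
After localizing at $Q$, the ideal $Q$ has $h\geq 2$ generators, and the pigeonhole principle \cite[Lemma 2.4]{HH} gives
\[Q^{n+h-2}f^{q-1}\subseteq Q^{(n+h-1)q-1}\subseteq Q^{(n+h-1)q-h+1}\subseteq(Q^n)^{[q]}.\]
Hence $\Phi(c\Gamma)$ lies in $Q^n$ after localizing at $Q$. That is, $\Phi(c\Gamma)\subseteq Q^{(n)}$.
\end{proof}

\section{Examples}

We first show that the exponents in Theorem \ref{thmA} cannot be improved and that its hypotheses are needed.

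\begin{example}\label{ex.sharp}
Let $N=h+d$ with $h\geq1$, and let $Q\subseteq k[x_1,\dots,x_N]$ be generated by the squarefree monomials of degree $d+1$. Then $V(Q)$ is the union of the coordinate subspaces of dimension $d$. It is $F$-pure in prime characteristic, and Du Bois in characteristic zero \cite{KK}. The product $f=x_1\cdots x_N$ lies in $Q^{(h)}$.

Given $n\geq2$, choose $N=(d+1)n-1$. Then $f\notin Q^n$ for degree reasons, so
\[Q^{((d+1)n-d-1)}\nsubseteq Q^n.\]
Thus the exponent $(d+1)n-d$ is optimal. For arbitrary $N$, we have $f^b\in Q^{(bh)}\setminus Q^n$ whenever $bN<(d+1)n$. So any slope that works for this $Q$ is at least
\[\frac{h(d+1)}{h+d}\geq\frac12\min\{h,d+1\}.\]
\end{example}

\begin{example}
Some hypothesis on $R/Q$ is necessary. Take $r>h$ general hyperplanes in $\mathbb P^h$, and let $Q$ be the ideal of the points that lie on $h$ of them. Then $d=1$, and $Q$ is generated in degree $r-h+1$. The product $f$ of the $r$ linear forms lies in $Q^{(h)}$, and $f^b\notin Q^n$ whenever $br<(r-h+1)n$. As $r$ grows, this forces slopes arbitrarily close to $h$, as in \cite{BH}.
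\end{example}

\begin{example}\label{ex.A}
Some hypothesis on $R$ is necessary too. Following \cite[Example 6.1]{GMS}, let $R=k[x,y,z]/(xy-z^r)$ with $r\geq2$, and let $Q=(x,z)$. Then $R/Q$ is regular of dimension one, but $x\in Q^{(r)}\setminus Q^2$. The same example shows that the exponent $n-1$ in Theorem \ref{thm.jacobian} is optimal. Indeed, for $h=2$ and $2\leq n\leq r$ we have $x\in J\cap Q^{(n)}$, so $x^{n-1}\in J^{n-2}Q^{(n)}\setminus Q^n$.
\end{example}

\begin{example}
Normal affine semigroup rings are strongly $F$-regular in prime characteristic and have rational singularities in characteristic zero. So if $Q$ defines such a ring of dimension $d$, in any embedding, then $Q^{((d+1)n)}\subseteq Q^n$ for all $n$, over every perfect field. For instance, the ideal of any normal toric threefold satisfies $Q^{(4n)}\subseteq Q^n$. In characteristic zero it satisfies $Q^{(4n-3)}\subseteq Q^n$, and in particular $Q^{(5)}\subseteq Q^2$. For the last containment, the exponent provided by \cite{GH} is the height of $Q$, which is unbounded in this class.
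\end{example}

We close with three things that our argument does not decide. First, the condition on $p$ in Theorem \ref{thmA} enters only through the multinomial coefficient in Lemma \ref{lem.polarization}.

\begin{question}
If $R/Q$ is $F$-pure of dimension $d$, does $Q^{((d+1)n-d)}\subseteq Q^n$ hold in every characteristic?
\end{question}

Second, in \cite{GH,GMS} strong $F$-regularity lowers the slope by one, and the same may happen here.

\begin{question}
If $R/Q$ is strongly $F$-regular of dimension $d\geq1$, is $Q^{(d(n-1)+1)}\subseteq Q^n$ for all $n\geq1$?
\end{question}

This would be optimal for $d=2$. Indeed, let $Q$ define the cone over a rational normal curve of degree $4n-4$, with $n\geq2$. The Hankel determinant of size $2n-1$ lies in $Q^{(2n-2)}$, and its degree is too small for it to lie in $Q^n$.

Third, our proof uses Taylor expansions, and hence the smoothness of $R$ over a field. The ideal in Example \ref{ex.A} has infinite projective dimension, so the following remains possible.

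\begin{question}
Does Theorem \ref{thmA} extend to ideals of finite projective dimension in Gorenstein rings? Does it have an analogue in mixed characteristic?
\end{question}

\end{document}
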